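\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bD}{\mathbb D}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bl}{\langle\ell\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ext}{ext}
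\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}

\begin{document}

\title[Cylindrical tangent cones by contraction mapping]
{Minimal submanifolds with cylindrical tangent cones\\ via the contraction mapping principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Mazzeo and Parker that the product of a
circle with a spectrally rigid minimal cone belongs to an infinite-dimensional family of minimal
submanifolds, each singular along an analytic curve. The original proof applies the Nash--Moser
theorem twice. Here the singular curve is moved in a way that loses no derivatives, and one
contraction in a Banach algebra gives existence and analyticity together. The linear theory
consists of one barrier and one explicitly solvable ordinary differential equation.
\end{abstract}

\maketitle
\tableofcontents

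\section{Introduction}

Since the Simons cone was shown to be area-minimizing \cite{BDG}, singularities have been an
unavoidable part of the theory of minimal submanifolds. One way to find out which singular sets
occur is to perturb a model. For a cone with an isolated singularity this was done by
Caffarelli--Hardt--Simon \cite{CHS}, using separation of variables and a fixed point argument.
Simon asked for an analogue in which the model is the product of a cone with a Euclidean factor.
Mazzeo and Parker \cite{MP} recently supplied one, under a spectral condition on the link.

The new feature of the cylindrical problem is that the singular set is one of the unknowns. In
\cite{MP}, the edge calculus is used to describe the infinite-dimensional cokernel of the Jacobi
operator, and motions of the singular set are used to cancel it. The cancellation loses
derivatives. The proof therefore needs the Nash--Moser theorem, and with it a description of the
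cokernel and tame estimates at every nearby submanifold. To show that the singular curve is
analytic, the argument is repeated in analytic function spaces and in a special gauge.

Two recent papers are closely related. Halavati and Spolaor \cite{HS} prove that $C^{1,\alpha}$
singular strata with cylindrical excess decay are analytic. Theirs is a local regularity theorem
for a given submanifold, and it does not address existence. Sun \cite{Sun} removes Nash--Moser
theory from Donaldson's deformation theorem for $\Z/2$-harmonic $1$-forms by smoothing the motion
of the singular set, as Parker \cite{Par} had done in a gluing problem. Sun asks whether the same
can be done for \cite{MP}. This article shows that it can, and that the edge calculus and the
second argument for analyticity can be dropped as well.

\subsection{Main Results}
Let $\Sigma^{n-1}\subseteq S^{N-1}$, $n\ge3$, be a closed embedded minimal submanifold other than
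a great sphere. Write $C(\Sigma)$ for the cone over $\Sigma$ and $C_1(\Sigma)$ for its intersection
with the closed unit ball. With $S^1=\R/2\pi\Z$, set
\[
X_0=S^1\times C_1(\Sigma)\subseteq S^1\times\R^N .
\]
We use coordinates $(t,r,x)\in S^1\times(0,1]\times\Sigma$ on $\reg(X_0)$, put $y=rx$, and denote
the inclusion by $\iota=(t,y)$. We regard $\R^N$ as the subspace $\{0\}\times\R^N$ of $\R^{N+1}$.
The normal space of $X_0$ at $(t,rx)$ is the normal space $N_x\Sigma$ of $\Sigma$ in the sphere,
and $P=P(x)$ denotes the orthogonal projection of $\R^{N+1}$ onto it.

The linearization of the mean curvature at $X_0$ is the Jacobi operator $L_0$, given by
\begin{equation}\label{jacobi}
r^2L_0=D^2+(n-2)D+r^2\del_t^2-L_\Sigma,\qquad D=r\del_r .
\end{equation}
Here $L_\Sigma=\Delta_{N\Sigma}-hh^\star$, where $\Delta_{N\Sigma}\ge0$ is the connection
Laplacian and $h$ is the second fundamental form of $\Sigma$. Translations $p\in\R^N$ and
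rotations $q\in\mathfrak{so}(N)$ generate Jacobi fields of degree $0$ and $1$. Hence $Pp$ and
$P(qx)$ are eigensections of $L_\Sigma$, with eigenvalues $0$ and $n-1$. Let $\cB_0$ be their span.

\begin{defn}\label{rigid}
$\Sigma$ is {\bf spectrally rigid} if every eigensection of $L_\Sigma$ with eigenvalue at most
$n-1$ lies in $\cB_0$.
\end{defn}

\noindent This is the condition of \cite{MP}. It holds for the Veronese embeddings of
$\mathbb{CP}^2$, $\mathbb{HP}^2$ and $\mathbb{OP}^2$ by \cite{RS}, and we assume it from now on.
Let $\lambda_*$ be the first eigenvalue above $n-1$, and fix any
\begin{equation}\label{nu}
\nu=1+a\in(1,2)\qquad\text{with}\qquad \lambda_\nu:=\nu(\nu+n-2)<\lambda_* .
\end{equation}
(The weight in \cite{MP} is $\mu=\nu-2+\frac n2$.) If $Pp\equiv0$ for some $p\neq0$, then
$C(\Sigma)$ is invariant under translation by $p$. It is then smooth at its vertex and so is a
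plane, which was excluded. Thus, if $\mathfrak k\subseteq\mathfrak{so}(N)$ is a complement to the
kernel of $q\mapsto P(qx)$, the map $(p,q)\mapsto P(p+qx)$ is an isomorphism
$\R^N\oplus\mathfrak k\to\cB_0$.

\subsubsection{Edge Singularities}
For $v\in\R^N$ and $q\in\mathfrak k$, define the $(N+1)\times(N+1)$ matrix
\begin{equation}\label{Lambda}
\Lambda(v,q)=\begin{pmatrix}1&-v^TS\\ v&S\end{pmatrix},\qquad S=(I+vv^T)^{-1/2}e^{q}.
\end{equation}
Its last $N$ columns are orthonormal and orthogonal to the first. Therefore
\emph{$\Lambda(v,q)$ maps $\R\times C(\Sigma)$ onto a rotated copy of itself.} For small smooth
$\xi:S^1\to\R^N$ and $\alpha:S^1\to\mathfrak k$, the map
\[
F_{\xi,\alpha}(t,y)=(t,\xi(t))+\Lambda(\xi'(t),\alpha(t))\,y
\]
gives the normal coordinates used in \cite{MP} around the curve $\Gamma_\xi=\{(t,\xi(t))\}$.

\begin{defn}\label{edge}
A {\bf submanifold with edge singularities} modeled on $(\xi,\alpha)$ is the image of a
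bi-Lipschitz embedding $F:X_0\to S^1\times\R^N$ which is smooth on $\reg(X_0)$, and such that
$F-F_{\xi,\alpha}$ and all its derivatives along $\del_t$, $r\del_r$ and vector fields on
$\Sigma$ are $O(r^\nu)$.
\end{defn}

\noindent Its tangent cone at $(t,\xi(t))$ is the cylinder
$\Lambda(\xi'(t),\alpha(t))(\R\times C(\Sigma))$. This is not a plane, so the singular set is
exactly $\Gamma_\xi$.

Regard $\cB_0$ as a finite-dimensional space of $t$-independent sections over $S^1\times\Sigma$,
and let $\cB_0^\perp\subseteq C^\infty(S^1\times\Sigma;N\Sigma)$ be its $L^2$-orthogonal
complement. Set $s_0=2n+9$. The next two statements are Theorems 1.2 and 1.6 of \cite{MP}.

\begin{thm}\label{maina}
Let $\Sigma$ be spectrally rigid. There are an open neighborhood
$\mathcal V_1\subseteq\cB_0^\perp$ of the origin and a smooth map
\[
\mathcal V_1\ni\varrho\longmapsto(\xi,\alpha,\zeta)\in
C^\infty(S^1;\R^N)\times C^\infty(S^1;\mathfrak k)\times\cB_0,
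\]
vanishing at the origin, such that each $\varrho\in\mathcal V_1$ determines a submanifold with
edge singularities $X_{\xi,\varrho}$, modeled on $(\xi,\alpha)$, for which the following hold.
\begin{enumerate}
\item[(I)] $X_{\xi,\varrho}$ is minimal in the flat metric of $S^1\times\R^N$.
\item[(II)] $\reg(X_{\xi,\varrho})$ is diffeomorphic to $\reg(X_0)$.
\item[(III)] $\sing(X_{\xi,\varrho})=\Gamma_\xi$. In particular, the singular set is a smooth
graph, and $\xi=\Xi(\varrho)$ depends smoothly on $\varrho$.
\item[(IV)] In normal coordinates around $\Gamma_\xi$, the boundary is the graph of $\varrho$
modulo $\cB_0$. Precisely, with $\exp$ the exponential map of $S^{N-1}$,
\[
\del X_{\xi,\varrho}=\big\{F_{\xi,\alpha}\big(t,\exp_x(\varrho(t,x)+\zeta(x))\big)\ \big|\
(t,x)\in S^1\times\Sigma\big\}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{mainb}
The curves $\Gamma_\xi$ of Theorem \ref{maina} are analytic. Moreover, there is a $c>0$ such that
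for every $\e\in(0,1)$, each $\varrho\in\cB_0^\perp$ with $\|\varrho\|_{H^{s_0}}<c\,\e^2$ lies in
$\mathcal V_1$ and satisfies
\[
\Xi(\varrho)\in e^{-(1-\e)\sqrt{\Delta_t}}L^2(S^1;\R^N),\qquad \Delta_t=-\del_t^2 .
\]
\end{thm}

\noindent In \cite{MP} the radius has order $\e^p$ for some $p>2$. The proof below also solves
the problem in which the entire boundary is prescribed in the ambient space
(Propositions \ref{fixed} and \ref{geometry}), and it shows that $\Xi$ is not identically zero
(Remark \ref{moves}).

\begin{rem}[Sources of the method]
Compensating for the low eigenmodes by $t$-dependent isometries, the treatment of the constant
modes in (IV), and the weight $e^{\sigma(1-r)|\ell|}$ all come from \cite{MP}. Cutting off the
$\ell^{th}$ Fourier mode of a deformation at radius $1/|\ell|$ comes from \cite{Par,Sun}, and
\cite{Sun} also combines this with a deformation that is isometric in the normal directions.
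Translation and link parameters depending on both $t$ and $r$ appear in \cite{HS}. Norms of the
form \eqref{Anorm} go back to the work of Duchon--Robert on vortex sheets \cite{DR}. The use of
an interpolation space to gain two full derivatives in a supremum norm is due to
Da Prato--Grisvard \cite{DG}. No result from these papers is used in the proof, which relies only
on textbook facts.
\end{rem}

\subsection{Outline}
Section \ref{spaces} defines Banach algebras of functions that are analytic in $t$.
Section \ref{deformations} parametrizes submanifolds near $X_0$ so that the mean curvature is a
holomorphic map between fixed Banach spaces. Section \ref{linear} inverts the derivative of this
map at the origin, which is the only point where an inverse is needed. Section \ref{proofs}
applies the contraction mapping principle and deduces both theorems.

\section{Analytic Function Spaces}\label{spaces}

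This section sets up the function spaces and two extension operators. Throughout,
\[
\sigma=1-\e,\qquad 0<\e\le\tfrac12,\qquad M=n+4,\qquad \bl=\max(1,|\ell|).
\]
\emph{All constants, including those implicit in $\asymp$, are independent of $\sigma$ and of the
Fourier mode $\ell$.} The spaces are complex, and transposes are taken without conjugation. Norms
of vector- and matrix-valued functions are taken componentwise, and sections of $N\Sigma$ are
viewed as vector-valued functions.

\subsection{Spaces on the Link}
For $j>0$, let $B^j=B^j_{2,\infty}(\Sigma)$ be the Besov space. It equals the real interpolation
space $(L^2,H^i)_{j/i,\infty}$ for any $i>j$ \cite[Thm.~6.2.4]{BL}. Thus
$H^j\subseteq B^j\subseteq H^{j'}$ for $j'<j$, and smooth vector fields map $B^{j+1}$ to $B^j$.
When $j>\frac12\dim\Sigma$, the space $B^j$ is an algebra that embeds in $C^0$
\cite[Sec.~2.8.3]{Tr}.

For $k\ge0$, let $\Pi_k$ be the spectral projection of $L_\Sigma$ to the eigenvalues with
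$4^k\le1+\lambda<4^{k+1}$. For sections of $N\Sigma$, elliptic regularity gives
$\|u\|^2_{H^{i}}\asymp\sum_k4^{ik}\|\Pi_ku\|_{L^2}^2$ for even $i$. Interpolating these sequence
spaces \cite[Thm.~5.6.1]{BL} gives
\begin{equation}\label{blocks}
\|u\|_{B^j}\asymp\sup_{k\ge0}\,2^{jk}\|\Pi_ku\|_{L^2}.
\end{equation}
We use $B^j$ rather than $H^j$ because a supremum over $k$ commutes with a supremum over $r$.

\subsection{Weighted Wiener Algebras}
Let $Z_1,\dots,Z_N$ be the projections to $T\Sigma$ of the standard basis of $\R^N$. We call
$r\del_t,D,Z_1,\dots,Z_N$ the {\bf edge vector fields}. Write
$u=\sum_{\ell\in\Z}u_\ell e^{i\ell t}$ for the Fourier expansion in $t$.

\begin{defn}
Let $\cA^0$ be the Banach space of continuous functions on $\reg(X_0)$ with finite norm
\begin{equation}\label{Anorm}
\|u\|_{\cA^0}=\sum_{\ell\in\Z}\ \sup_{0<r\le1}\ \omega_\ell(r)\|u_\ell(r,\cdot)\|_{B^n},
\qquad \omega_\ell(r)=e^{\sigma(1-r)|\ell|}(1+r|\ell|)^M .
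\end{equation}
Let $\cA^j$ consist of the $C^j$ functions whose edge derivatives of order at most $j$ lie in
$\cA^0$, and give $r^\beta\cA^j$ the norm $\|r^{-\beta}u\|_{\cA^j}$. Let $\cD^\beta$ be the space
of functions on $S^1$ with finite norm
\[
\|\eta\|_{\cD^\beta}=\sum_{\ell\in\Z}\bl^\beta e^{\sigma|\ell|}|\eta_\ell| .
\]
\end{defn}

All of these spaces shrink as $\sigma$ increases. Since
$1\le\omega_{\ell+\ell'}\le\omega_\ell\,\omega_{\ell'}$ and $B^n$ is an algebra,
\begin{equation}\label{algebra}
\sup|u|\le C\|u\|_{\cA^0},\qquad \|uv\|_{\cA^j}\le C\|u\|_{\cA^j}\|v\|_{\cA^j}.
\end{equation}
The algebra $\cA^j$ contains $C^\infty(\Sigma)$ and $r^\beta$ for $\beta\ge0$. By \eqref{algebra},
substitution into a convergent power series is a bounded holomorphic map on a ball in $\cA^j$,
with radius and bound independent of $\sigma$.

\subsection{Extensions from the Edge and the Boundary}
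Fix a smooth real function $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$.
For functions $\eta$ on $S^1$ and $b$ on $S^1\times\Sigma$, put
\[
\wt\eta=\sum_\ell\chi(\bl r)\,\eta_\ell\,e^{i\ell t},\qquad
\ext(b)=r^2\sum_\ell e^{-(1-r)|\ell|}\,b_\ell(x)\,e^{i\ell t}.
\]
Thus $\wt\eta$ equals $\eta$ at $r=0$ and vanishes at $r=1$, while $\ext(b)$ equals $b$ at $r=1$.

\begin{lm}\label{extension}
The following linear maps are bounded, where $V$ is any edge vector field.
\begin{enumerate}
\item[(A)] $\eta\mapsto\wt\eta$ from $\cD^a$ to $\cA^2$, and $\eta\mapsto V\wt\eta$ from $\cD^a$
to $r^a\cA^1$.
\item[(B)] $\eta\mapsto\del_r\wt\eta$ from $\cD^{1+a}$ to $r^a\cA^1$.
\item[(C)] $\ext:H^{s_0}(S^1\times\Sigma)\to r^\nu\cA^2$.
\end{enumerate}
\end{lm}

\begin{proof}
On the support of $\chi(\bl r)$ we have $\omega_\ell\asymp e^{\sigma|\ell|}$. Every edge
derivative of $\chi(\bl r)e^{i\ell t}$ of positive order is bounded by $C\bl r\le C\bl^ar^a$,
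which gives (A). Since $\chi'$ vanishes near $0$, the same bound holds for
$\chi'(\bl r)e^{i\ell t}$ and its edge derivatives, which gives (B). For (C), Cauchy--Schwarz and
$s_0=M+n+5$ yield
\[
\|\ext(b)\|_{r^\nu\cA^2}\le C\sum_\ell\bl^{M+2}\|b_\ell\|_{H^{n+2}(\Sigma)}\le C\|b\|_{H^{s_0}}.
\qedhere
\]
\end{proof}

\section{Deformations and their Mean Curvature}\label{deformations}

We now define the family of submanifolds in which the solutions will be found. The unknown is
$U=(\xi,\alpha,w)\in\bX$ and the equation takes values in $\bY$, where
\begin{align*}
\bD&=\cD^{1+a}(S^1;\C^N)\oplus\cD^a(S^1;\mathfrak k\otimes\C),\\
\bX&=\bD\oplus\{w\in r^\nu\cA^2\ |\ Pw=w,\ w|_{r=1}=0\},\\
\bY&=\{f\in r^\nu\cA^0\ |\ Pf=f\}.
\end{align*}
The parameter is a displacement $b\in H^{s_0}(S^1\times\Sigma;\C^{N+1})$ of the boundary. For
small $(U,b)$, set
\begin{equation}\label{ansatz}
F=F^{U,b}=(t,\wt\xi\,)+\wt\Lambda\,y+w+\ext(b),\qquad
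\wt\Lambda=\Lambda(\del_t\wt\xi,\wt\alpha).
\end{equation}
Then $F=\iota+b$ at $r=1$, and $F$ tends uniformly to $(t,\xi(t))$ as $r\to0$.

It is convenient to have a global formula for the mean curvature vector $H(F)$. Let
$\nabla_0=\del_t$ and $\nabla_i=x_i\del_r+r^{-1}Z_i$ for $1\le i\le N$. These are the projections
to $TX_0$ of the standard basis of $\R^{N+1}$. Write $\nabla F$ for the matrix with columns
$\nabla_jF$, so that $\nabla\iota=I-P$, and put $JF=(\nabla F,\ r\nabla_i\nabla_jF)$. Note that
$J\iota$ depends only on $x$. For any $C^2$ immersion $F$ of $\reg(X_0)$,
\begin{equation}\label{H}
rH(F)=\cH(x,JF),\qquad
\cH(x,A,A')=(I-AG^{-1}A^T)\sum_{i,j}(G^{-1})_{ij}A'_{ij},\qquad G=A^TA+P.
\end{equation}
Indeed, for $A=\nabla F$ the matrix $G$ is the induced metric on $TX_0$ and the identity on
$NX_0$, so $I-AG^{-1}A^T$ is the projection to the normal space of $F$. This projection sends
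$\nabla_i\nabla_jF$ to the second fundamental form of $F$ evaluated on $(\nabla_i,\nabla_j)$.
For complex $F$ we take \eqref{H} as the definition of $H(F)$.

\begin{prop}\label{Q}
There is a $\delta_0>0$, independent of $\sigma$, such that $\bQ(U,b)=r^2PH(F^{U,b})$ satisfies
the following.
\begin{enumerate}
\item[(A)] $\bQ$ is a holomorphic map from $\{\|U\|_\bX+\|b\|_{H^{s_0}}<\delta_0\}$ to $\bY$, with
$\|\bQ\|_\bY\le C$ and $\bQ(0,0)=0$.
\item[(B)] Its derivative at the origin is
\[
d\bQ_0(U,b)=r^2L_0\big(P(\wt\xi+\wt\alpha y)+w+P\ext(b)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(A) Differentiating \eqref{ansatz}, with the convention $x_0=0$, gives
\begin{align*}
\nabla_jF&=\wt\Lambda\nabla_j\iota+R_j,\qquad
R_j=x_j\del_r\wt\xi+(r\nabla_j\wt\Lambda)x+\nabla_j(w+\ext(b)),\\
r\nabla_i\nabla_jF&=\wt\Lambda\,r\nabla_i\nabla_j\iota+(r\nabla_i\wt\Lambda)\nabla_j\iota
+r\nabla_iR_j .
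\end{align*}
The $r\nabla_j$ are combinations of edge vector fields with coefficients in $C^\infty(\Sigma)$.
Also $\wt\Lambda=\Lambda(\wt\eta)$ with $\eta=(\xi',\alpha)\in\cD^a$. Lemma \ref{extension} and
\eqref{algebra} therefore give
\[
\wt\Lambda\in\cA^2,\qquad r\nabla_j\wt\Lambda=d\Lambda(\wt\eta)[r\nabla_j\wt\eta]\in r^a\cA^1,
\qquad R_j\in r^a\cA^1 .
\]
Consequently
\begin{equation}\label{jet}
JF=\wt\Lambda\,J\iota+r^aE,
\end{equation}
where $\wt\Lambda-I$ and $E$ are bounded holomorphic functions of small $(U,b)$, with values in
$\cA^0$, which vanish at the origin.

For constant real $(v,q)$, the map $\Lambda(v,q)\iota$ parametrizes a piece of a rotated copy of
$\R\times C(\Sigma)$, so it is minimal. Thus $\cH(x,\Lambda(v,q)J\iota)=0$, and by analytic
continuation this holds for small complex $(v,q)$ too. Since $\cH$ acts pointwise, it follows that
$\cH(x,\wt\Lambda J\iota)=0$. Hence
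\[
r^{-\nu}\bQ(U,b)=r^{-a}P\,\cH(x,JF)
=P\int_0^1 d\cH\big(x,\wt\Lambda J\iota+\tau r^aE\big)[E]\,d\tau ,
\]
where $d\cH$ is the derivative in $(A,A')$. The entries of $d\cH$ are polynomials in $A$, $A'$ and
$G^{-1}$. Since $G=I$ when $A=\nabla\iota$, the inverse $G^{-1}$ is given by a Neumann series in
$\cA^0$ when $\delta_0$ is small. The right side is therefore a bounded holomorphic function of
$(U,b)$ with values in $\cA^0$.

(B) The first variation of \eqref{ansatz} is
$(-\del_t\wt\xi\cdot y,\ \wt\xi+\wt\alpha y)+w+\ext(b)$. At a minimal immersion, the first
variation of $H$ is the Jacobi operator applied to the normal part of the variation.
\end{proof}

\begin{rem}
If $\xi$ and $\alpha$ were used in \eqref{ansatz} in place of $\wt\xi$ and $\wt\alpha$, the mean
curvature would contain terms such as $\xi''$ and $r\alpha''$, which the norm of $\bD$ does not
control. This is the loss of derivatives met in \cite{MP}.
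\end{rem}

\section{The Extended Jacobi Operator}\label{linear}

Let $\bL U=d\bQ_0(U,0)$. The purpose of this section is to prove the following.

\begin{prop}\label{iso}
$\bL:\bX\to\bY$ is an isomorphism, and $\|\bL^{-1}\|\le C\e^{-1}$.
\end{prop}

Fix a Fourier mode $\ell$ and write $z=|\ell|r$. By \eqref{jacobi}, $r^2L_0$ acts on the
$\lambda$-eigenspace of $L_\Sigma$ as
\[
\cL_\lambda=D^2+(n-2)D-\lambda-z^2 .
\]
The norm of $\bY$ compares the $\ell^{th}$ mode with the function
\[
W=r^\nu/\omega_\ell=e^{-\sigma|\ell|}\,r^\nu e^{\sigma z}(1+z)^{-M}.
\]
Every eigenvalue is nonnegative, so it can be written as $\lambda=\gamma(\gamma+n-2)$ with
$\gamma\ge0$. The equation $\cL_\lambda u=0$ has the positive solution $r^\gamma\cI_\gamma(z)$,
where
\begin{equation}\label{bessel}
\cI_\gamma(z)=\sum_{j\ge0}\frac{\Gamma(\gamma+\frac n2)}{j!\,\Gamma(\gamma+\frac n2+j)}
\Big(\frac z2\Big)^{2j}\ \asymp\ e^z(1+z)^{-\gamma-\frac{n-1}2}.
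\end{equation}
The comparison is the usual asymptotic formula for the modified Bessel function
$I_{\gamma+n/2-1}$ \cite[Sec.~7.23]{Wa}, and we use it only for $\gamma=0,1$. Any independent
solution grows like $r^{2-n-\gamma}$ as $r\to0$, and so is unbounded.

\subsection{The High Modes}
Let $\mathcal E_k$ be the span of the eigensections in the range of $\Pi_k$ whose eigenvalue is
at least $\lambda_*$. We write $|\cdot|$ for the $L^2(\Sigma)$ norm on this finite-dimensional
space. Constants are independent of $k$.

\begin{lm}\label{high}
Let $f:(0,1]\to\mathcal E_k$ be continuous with $|f|\le W$. Then there is a
$w\in C^2((0,1];\mathcal E_k)$ with
\[
\big(D^2+(n-2)D-L_\Sigma-z^2\big)w=f,\qquad w(1)=0,\qquad (2^k+z)^2|w|\le C\e^{-1}W .
\]
\end{lm}

\begin{proof}
Let $\lambda$ be the least eigenvalue on $\mathcal E_k$. Since $\lambda\ge\max(\lambda_*,4^k-1)$,
\eqref{nu} gives $\lambda-\lambda_\nu\ge c\,4^k$. For $K\in\{M,M+2\}$, set
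\[
V_K=e^{-\sigma|\ell|}\,r^\nu e^{\sigma z}\Big(1+\frac{\sigma z}K\Big)^{-K},\qquad
m=\frac{\sigma^2z^2}{K+\sigma z}.
\]
Then $DV_K=(\nu+m)V_K$ and $Dm\le2m$. Because $2\nu+n\le K$ and $m\le\sigma z$, we also have
$(2\nu+n)m+m^2\le(K+\sigma z)m=\sigma^2z^2$. Therefore
\begin{align*}
\cL_\lambda V_K/V_K&=Dm+(\nu+m)^2+(n-2)(\nu+m)-\lambda-z^2\\
&\le\lambda_\nu-\lambda+(2\nu+n)m+m^2-z^2\ \le\ -c\,4^k-\e z^2 .
\end{align*}
Now $V_M\asymp W$ and $V_{M+2}\asymp(1+z)^{-2}W$. So for large $C$, both $V=C4^{-k}V_M$ and
$V=C\e^{-1}V_{M+2}$ satisfy $\cL_\lambda V<-W$.

Solve the equation on $[\delta,1]$ with $w(\delta)=w(1)=0$, which is possible since
$L_\Sigma+z^2>0$ on $\mathcal E_k$. Wherever $w\neq0$, we have
$D|w|=\mathrm{Re}\langle Dw,w\rangle/|w|$ and $D^2|w|\ge\mathrm{Re}\langle D^2w,w\rangle/|w|$.
Together with $L_\Sigma\ge\lambda$, these give $\cL_\lambda|w|\ge-|f|\ge-W$. Thus
$\cL_\lambda(|w|-V)>0$ at such points, and $|w|-V$ cannot have a positive maximum. Hence
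$|w|\le V$ for both choices of $V$, which is the stated bound. By this bound and the equation, a
subsequence of the solutions converges in $C^2_{\mathrm{loc}}((0,1])$ as $\delta\to0$.
\end{proof}

\subsection{The Low Modes}
In the two remaining eigenspaces, the solution has a leading term $r^\gamma$ which is larger than
$r^\nu$. Its coefficient is the Fourier coefficient of the translation or the rotation.

\begin{lm}\label{low}
Let $\gamma\in\{0,1\}$ and $\lambda=\gamma(\gamma+n-2)$, and let $f:(0,1]\to\C$ be continuous
with $|f|\le W$. Then there are $\kappa\in\C$ and $w\in C^2((0,1])$ with
$\cL_\lambda\big(\kappa\,\chi(\bl r)r^\gamma+w\big)=f$ and $w(1)=0$, such that
\[
|\kappa|\le C\bl^{\gamma-\nu}e^{-\sigma|\ell|},\qquad (1+z)^2|w|\le C\e^{-1}W,\qquad
|\cL_\lambda w|\le CW .
\]
\end{lm}

\begin{proof}
Let $Y=r^\gamma\cI_\gamma(z)$. Since $\cL_\lambda(Yv)=r^{2-n}Y^{-1}D(r^{n-2}Y^2Dv)$, the equation
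$\cL_\lambda(Yv)=f$ is solved by
\[
Dv=r^{2-n}Y^{-2}\int_0^r\rho^{n-2}Y(\rho)f(\rho)\,\frac{d\rho}\rho,\qquad v(1)=0 .
\]
By \eqref{bessel}, $r^{n-2}YW$ is comparable to
$e^{-\sigma|\ell|}r^{n-2+\gamma+\nu}e^{(1+\sigma)z}$ times a fixed power of $1+z$. It grows like
a positive power of $r$ for $z\le1$, and exponentially for $z\ge1$. The integral is therefore at
most $C(1+z)^{-1}r^{n-2}YW$, and
\[
|Dv|\le\frac{CW}{(1+z)Y}\ \asymp\ e^{-\sigma|\ell|}\cdot
\begin{cases}r^{\nu-\gamma},&z\le1,\\ |\ell|^{\gamma-\nu}z^{-\beta}e^{-\e z},&z\ge1,\end{cases}
\]
where $\beta=M-\nu-\frac{n-3}2>0$. Integrate this against $dr/r$. Since $\nu>\gamma$, the limit
$\kappa=\lim_{r\to0}v$ exists and obeys the stated bound. Moreover,
\[
Y|v-\kappa|\le CW\quad\text{for }z\le1,\qquad\qquad Y|v|\le C\e^{-1}z^{-2}W\quad\text{for }z\ge1,
\]
where the second estimate uses
$\int_z^\infty\tau^{-\beta-1}e^{-\e\tau}d\tau\le\e^{-1}z^{-\beta-1}e^{-\e z}$.

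Put $w=Yv-\kappa\chi(\bl r)r^\gamma$. For $z\ge1$ we have $w=Yv$, and the bounds follow. For
$z\le1$ we have $\bl r\le1$ and
\[
w=Y(v-\kappa)+\kappa r^\gamma\big(\cI_\gamma(z)-\chi(\bl r)\big),\qquad
\cL_\lambda w=f-\kappa\,\cL_\lambda\big(\chi(\bl r)r^\gamma\big).
\]
The last term in each formula is bounded by $C|\kappa|r^\gamma(\bl r)^2$. This is at most
$CW(\bl r)^{2+\gamma-\nu}\le CW$, because $\nu<2$.
\end{proof}

\subsection{Invertibility}
It remains to sum over the modes.

\begin{proof}[Proof of Proposition \ref{iso}]
\emph{Injectivity.} Suppose, more generally, that $d\bQ_0(U,b)=0$. Then
$u=P(\wt\xi+\wt\alpha y)+w+P\ext(b)$ is a bounded solution of $L_0u=0$ which equals $Pb$ at
$r=1$. Each eigencomponent of $u_\ell$ is therefore its boundary value multiplied by
$r^\gamma\cI_\gamma(z)/\cI_\gamma(|\ell|)$. On the other hand,
$u_\ell=P\xi_\ell+rP(\alpha_\ell x)+O(r^\nu)$ as $r\to0$. If $P(p_\ell+q_\ell x)$ denotes the
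$\cB_0$-component of $Pb_\ell$, then comparing leading terms gives
\begin{equation}\label{poisson}
\xi_\ell=\frac{p_\ell}{\cI_0(|\ell|)},\qquad\alpha_\ell=\frac{q_\ell}{\cI_1(|\ell|)} .
\end{equation}
When $b=0$ we obtain $u=0$ and $(\xi,\alpha)=0$, and hence $U=0$.

\emph{Surjectivity.} Let $f\in\bY$ and $A_\ell=\sup_r\|f_\ell(r)\|_{B^n}/W(r)$, so that
$\|f\|_\bY\asymp\sum_\ell A_\ell$. By spectral rigidity, $f_\ell$ is the sum of its components
along an orthonormal eigenbasis $\{\phi_j\}$ of $\cB_0$ and its components in the $\mathcal E_k$.
By \eqref{blocks}, these are bounded by $CA_\ell W$ and $C2^{-nk}A_\ell W$ respectively. Apply
Lemmas \ref{low} and \ref{high} to them. The constants $\kappa_j$ from Lemma \ref{low} define
$(\xi_\ell,\alpha_\ell)$ through $P(\xi_\ell+\alpha_\ell x)=\sum_j\kappa_j\phi_j$, and their
bounds say that $\|(\xi,\alpha)\|_\bD\le C\sum_\ell A_\ell$.

Each of the remainders $w$ supplied by the two lemmas satisfies
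\begin{equation}\label{piece}
(2^k+z)^2|w|+|g|\le C\e^{-1}2^{-nk}A_\ell W,\qquad g=D^2w+(n-2)Dw,
\end{equation}
where $k=0$ for the low modes. To estimate $Dw$ at a point $r$, let $d=(2^k+z)^{-1}\le1$.
Integrating $D(r^{n-2}Dw)=r^{n-2}g$ twice over the interval $[e^{-d}r,r]$ gives
\[
d\,|Dw(r)|\le C\sup_{[e^{-d}r,\,r]}\big(|w|+d^2|g|\big).
\]
On this interval $z$ changes by at most $1$, so $W$ and $2^k+z$ change by bounded factors. Hence
$(2^k+z)|Dw|$, and then also $|D^2w|$, is bounded by the right side of \eqref{piece}.

Let $w_\ell$ be the sum of the remainders. By \eqref{blocks},
\[
z^i\|D^jw_\ell(r)\|_{B^{n+2-i-j}}\le C\e^{-1}A_\ell W(r)\qquad\text{for }i+j\le2 .
\]
The sum over $k$ and its derivatives of order at most two converge in
$H^{n-1}(\Sigma)\subseteq C^0(\Sigma)$, locally uniformly in $r$. So $w_\ell$ is $C^2$ and may be
differentiated term by term. Summing over $\ell$ produces
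$U=(\xi,\alpha,\sum_\ell w_\ell e^{i\ell t})\in\bX$ with $\bL U=f$ and
$\|U\|_\bX\le C\e^{-1}\|f\|_\bY$.
\end{proof}

\section{Existence and Analyticity}\label{proofs}

We first solve the minimal submanifold equation with a prescribed boundary, and then check that
the solutions satisfy Definition \ref{edge}. The last subsection converts the boundary condition
to the form in (IV). The dependence of the spaces on $\sigma$ is now shown by a subscript.

\subsection{The Contraction}

\begin{prop}\label{fixed}
There are a $c_0>0$ and a holomorphic map $b\mapsto U(b)\in\bX_{1/2}$, defined for
$\|b\|_{H^{s_0}}<c_0/4$ and real for real $b$, such that the following hold.
\begin{enumerate}
\item[(A)] $\bQ(U(b),b)=0$ and $\|U(b)\|_{\bX_{1/2}}\le C\|b\|_{H^{s_0}}$.
\item[(B)] If $0<\e\le\frac12$ and $\|b\|_{H^{s_0}}<c_0\e^2$, then $U(b)\in\bX_{1-\e}$.
\end{enumerate}
\end{prop}

\begin{proof}
Work in $\bX_{1-\e}$ and let $T_b(U)=U-\bL^{-1}\bQ(U,b)$. For $\|U\|+\|b\|<\delta_0/2$,
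Proposition \ref{Q} and the Cauchy estimates give
\[
\|d_U\bQ(U,b)-\bL\|\le C(\|U\|+\|b\|),\qquad\|\bQ(0,b)\|\le C\|b\| .
\]
By Proposition \ref{iso}, it follows that $\|dT_b(U)\|\le C\e^{-1}(\|U\|+\|b\|)$ and
$\|T_b(0)\|\le C\e^{-1}\|b\|$. Choose $c_1$ small and then $c_0$ smaller, both independently of
$\e$. For $\|b\|<c_0\e^2$, the map $T_b$ sends the ball $\|U\|\le c_1\e$ to itself with Lipschitz
constant $\frac12$. The iterates $T_b^j(0)$ are holomorphic in $b$ and real for real $b$. They
converge uniformly to a zero of $\bQ(\cdot,b)$ of norm at most $C\e^{-1}\|b\|$.

Taking $\e=\frac12$ defines $U(b)$ and proves (A). The formula for $\bQ$ does not involve $\e$,
and $\bL$ is injective on the largest space $\bX_{1/2}$. The iterates are therefore the same for
every admissible $\e$, and so is their limit. This proves (B).
\end{proof}

\subsection{Regularity of the Solutions}

\begin{prop}\label{geometry}
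Let $b$ be real, smooth, and small in $H^{s_0}$, and write $U(b)=(\xi,\alpha,w)$. Then
$F=F^{U(b),b}$ parametrizes a minimal submanifold with edge singularities modeled on
$(\xi,\alpha)$, whose boundary is the image of $\iota+b$.
\end{prop}

\begin{proof}
By \eqref{jet}, $|\nabla(F-\iota)|\le C\|b\|_{H^{s_0}}$. Since $\Sigma$ is compact and embedded,
the intrinsic and ambient distances on $X_0$ are comparable. Thus $F-\iota$ has small Lipschitz
constant, and $F$ is a bi-Lipschitz embedding. The projection $P$ is injective on the normal
spaces of $F$, so $\bQ=0$ implies $H(F)=0$. The image is also stationary across $\Gamma_\xi$, by
a cut-off argument, since $\{r<\delta\}$ has volume $O(\delta^n)$.

The rest is standard elliptic regularity. The map $\Phi=F-w$ is smooth on $\reg(X_0)$. The
differences $\wt\xi-\xi$ and $\wt\alpha-\alpha$ involve only modes with $\bl\ge1/(4r)$, so they
vanish to infinite order at $r=0$. Hence $\Phi-F_{\xi,\alpha}$ is $O(r^2)$, together with all its
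derivatives along $\del_t,D,Z_i$. It remains to treat $w$.

Write $w=\sum_\beta w^\beta\mathbf n_\beta(x)$ in a local frame of $N\Sigma$. The projections of
the $\mathbf n_\beta$ form a basis of the normal space of $F$. In local coordinates, $H(F)=0$
therefore takes the diagonal form
\begin{equation}\label{diagonal}
g^{ij}\del_i\del_jw^\beta=\mathcal R^\beta .
\end{equation}
Here the induced metric $g$ and the $\mathcal R^\beta$ are smooth functions of
$(x,\del\Phi,\del^2\Phi,w,\del w)$. Since $w$ is $C^2$ and vanishes at $r=1$, Schauder theory
\cite[Ch.~6]{GT} shows inductively that $w$ is smooth for $0<r\le1$.

To estimate $w$ near $r=0$, dilate the region $\{|t-t_0|<\rho,\ \rho/2<r<2\rho\}$ and the target
by $1/\rho$. This preserves \eqref{diagonal}. After dilation, $w$ is $O(\rho^a)$ in $C^2$, and
$\Phi$ differs from a translate of $\Lambda(\xi'(t_0),\alpha(t_0))\iota$ by $O(\rho)$ in every
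$C^j$. The latter map is minimal, so $\mathcal R^\beta$ vanishes when $\Phi$ equals it and $w=0$.
The interior Schauder estimates then show inductively that the dilated $w$ is $O(\rho^a)$ in
every $C^j$ on a smaller region. Undoing the dilation, all derivatives of $w$ along $D$ and the
$Z_i$ are $O(r^\nu)$. The exponential weight in \eqref{Anorm} gives $\del_t^jw=O(r^\nu)$ for all
$j$. The mixed derivatives are then $O(r^\nu)$ as well. This follows from Sobolev embedding and
the interior $L^2$ estimate, on $\{\rho/2<r<2\rho\}$, for the operator
$\Delta_t^j+(\Delta_\Sigma-D^2)^j$, which is elliptic and translation invariant in $\log r$.
\end{proof}

\subsection{Proof of Theorems \ref{maina} and \ref{mainb}}
In (IV) the boundary is described in coordinates that depend on the solution, so $b$ must be
chosen consistently with $U(b)$. We now restrict to real functions. Let $\Theta(b)\in\bD_{1/2}$ be
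the $(\xi,\alpha)$-component of $U(b)$. Differentiating $\bQ(U(b),b)=0$ shows that $d\Theta_0$ is
given by \eqref{poisson}.

Split $\theta=(\xi,\alpha)\in\bD_{1/2}$ into its mean $(\xi_0,\alpha_0)$ and the remainder
$\theta^\perp=(\xi^\perp,\alpha^\perp)$. For small $\theta$ and
$\varrho\in H^{s_0}(S^1\times\Sigma;N\Sigma)$, define
\[
b(\theta,\varrho)=F_{\xi^\perp,\alpha^\perp}\big(t,\exp_x(\varrho+\zeta)\big)-(t,x),\qquad
\zeta=P(\xi_0+\alpha_0x)\in\cB_0 .
\]
This is a real-analytic map into $H^{s_0}$. Indeed, $H^{s_0}$ is an algebra,
$\bD_{1/2}\subseteq H^{s_0+1}(S^1)$, and both $\Lambda$ and
$\exp_x\psi=x\cos|\psi|+\psi\sin|\psi|/|\psi|$ are power series. Moreover, $b(0,0)=0$ and
\[
P\,db_0(\theta,\varrho)=P(\xi+\alpha x)+\varrho .
\]
The consistency condition is
\begin{equation}\label{match}
\Theta\big(b(\theta,\varrho)\big)-\theta^\perp=0 .
\end{equation}
By \eqref{poisson}, the derivative of the left side with respect to $\theta$ at the origin is the
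identity on the mode $\ell=0$. For $\ell\ne0$, it multiplies $\xi_\ell$ by $\cI_0(|\ell|)^{-1}-1$
and $\alpha_\ell$ by $\cI_1(|\ell|)^{-1}-1$. Since $\cI_\gamma(|\ell|)\ge\cI_\gamma(1)>1$, this
derivative is an isomorphism of $\bD_{1/2}$. The Implicit Function Theorem in Banach spaces gives
a smooth solution $\theta(\varrho)$ of \eqref{match} on a ball in $H^{s_0}$, with $\theta(0)=0$.
On a possibly smaller ball, $b=b(\theta(\varrho),\varrho)$ satisfies
\begin{equation}\label{bsmall}
\|b\|_{H^{s_0}}\le C\|\varrho\|_{H^{s_0}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{maina}]
Let $\mathcal V_1$ be the intersection of $\cB_0^\perp$ with a sufficiently small ball in
$H^{s_0}$. For $\varrho\in\mathcal V_1$ the function $b$ is smooth. By Proposition \ref{geometry}
and \eqref{match}, the image of $F^{U(b),b}$ is a minimal submanifold with edge singularities
modeled on $(\xi^\perp,\alpha^\perp)$. This gives (I)--(III) with $\Xi(\varrho)=\xi^\perp$. Its
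boundary is the image of $\iota+b$, which is (IV). Finally, $(\xi^\perp,\alpha^\perp,\zeta)$
depends smoothly on $\varrho$, because $\theta$ does and $\bD_{1/2}$ embeds continuously in
$C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainb}]
For every $\varrho\in\mathcal V_1$ we have $\Theta(b)\in\bD_{1/2}$. This gives analyticity, and it
settles the case $\e\ge\frac12$ once $c$ is smaller than the radius of $\mathcal V_1$. Suppose
that $\e<\frac12$ and $\|\varrho\|_{H^{s_0}}<c\,\e^2$, with $c$ small. Then \eqref{bsmall} and
Proposition \ref{fixed}(B) give $\Theta(b)\in\bD_{1-\e}$. Thus the sequence
$e^{(1-\e)|\ell|}|\Xi(\varrho)_\ell|$ is summable, and in particular square summable.
\end{proof}

\begin{rem}\label{moves}
Let $Pp_\ell$ be the component of $\varrho_\ell$ in $\ker L_\Sigma$. Differentiating \eqref{match}
in $\varrho$ gives
\[
\big(d\Xi_0(\varrho)\big)_\ell=\frac{p_\ell}{\cI_0(|\ell|)-1},\qquad\ell\neq0 .
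\]
For example, take $\varrho=\delta\cos(t)Pp$ with $p\ne0$ and $\delta\neq0$ small. Then
$\Xi(\varrho)$ is not constant, so the singular set is curved and $X_{\xi,\varrho}$ is not a
product. This rules out the possibility $\Xi\equiv0$ raised in \cite[Sec.~1.1]{MP}.
\end{rem}

\end{document}
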